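\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uMPS}{uMPS}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\avg}{avg}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\ot{\otimes}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\ba{\mathbf{a}}
\def\Dg{D_{\mathrm{gen}}}

\title{An Alexander--Hirschowitz theorem for uniform matrix product states on long rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
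We prove that the variety of uniform matrix product states on $N$ sites has the expected dimension for all bond dimensions and all physical dimensions, once $N$ exceeds an absolute constant. This settles a conjecture of Czapli\'nski, Micha\l{}ek and Seynnaeve for all but finitely many lengths. It gives the exact bond dimension of a generic translation invariant state, and finite identifiability up to the parameter count.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 15A69, 14N07, 16R30

\tableofcontents

\section{Introduction}

Uniform matrix product states are the standard ansatz for translation invariant quantum states on a ring \cite{PVWC}. Their coordinates are the traces of all words of length $N$ in $d$ matrices of size $D\times D$. Diagonal matrices give the secant varieties of the Veronese variety, whose dimensions are known by the Alexander--Hirschowitz theorem \cite{AH}. We solve the corresponding problem for arbitrary matrices, when $N$ is large.

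The set $\uMPS(D,d,N)$ of these states lies in the space of cyclically symmetric tensors, of dimension $n\approx d^N/N$. Up to simultaneous conjugation, it depends on $(d-1)D^2+1$ parameters. Czapli\'nski, Micha\l{}ek and Seynnaeve conjectured that its dimension is the smaller of these two numbers \cite[Conjecture 2.14]{CMS}.

Apart from computations in small cases, the conjecture was known in two ranges. For small $D$ it follows from the fundamental theorem of matrix product states \cite{Molnar}, as explained in \cite[Section 3.4]{CMS}, together with the bound of Klep and \v Spenko on the generic injectivity length \cite{KS}. For large $D$ every cyclically symmetric tensor can be represented, by \cite[Corollary 3.18]{CMS} or by the construction in \cite{PVWC}. The two ranges are exponentially far apart, and the value of $D$ at which the two counts cross lies between them. See Table~\ref{tab}.

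\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
bond dimension & $\dim\uMPS(D,d,N)$ & reference\\ \hline
$D\le d^{\lfloor (N-1)/4\rfloor}$ & $(d-1)D^2+1$ & \cite{CMS,KS,Molnar}\\
$D\ge Nd^{\lfloor N/2\rfloor}$ & $n$ & \cite{PVWC}\\
every $D$, if $N\ge N_0$ & $\min\{(d-1)D^2+1,\,n\}$ & Theorem \ref{main}\\ \hline
\end{tabular}
\caption{The dimension of $\uMPS(D,d,N)$.}\label{tab}
\end{table}

Our main result closes this gap. There is an absolute constant $N_0$ such that the conjecture holds for all $N\ge N_0$, all $d$ and all $D$. In particular, a generic cyclically symmetric tensor has bond dimension exactly $\lceil\sqrt{(n-1)/(d-1)}\,\rceil$. Some restriction on $N$ is necessary, since the conjecture fails for $N=2$. Our constant $N_0$ is effective but very large, and the lengths $3\le N<N_0$ remain open.

The linear span of $\uMPS(D,d,N)$ is studied in \cite{DMS}. For tensor networks without translation invariance, dimension bounds and defective examples are given in \cite{BDG,BG}.

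The proof degenerates the matrices to a block diagonal tuple, in the spirit of the local quivers of Le Bruyn and Procesi \cite{LBP}. In the limit, each pair of blocks contributes a projected tangent space of a Segre variety and one further vector. The further vector moves freely in a plane, so Rado's theorem \cite{Rado} turns estimates with some slack into an exact count. To control the Segre tangent spaces we adapt the stationarity argument of \AA dlandsvik \cite{Ad} and of Blomenhofer and Casarotti \cite{BC}. That argument treats independent points. Our summands are indexed by the edges of a complete graph and share the data at its vertices. We handle this dependence by a second moment estimate at random tuples.

\subsubsection*{Plan of the article.}
Section \ref{sec:def} fixes the notation and introduces the block decomposition. Section \ref{sec:main} contains the main theorem, its consequences and its proof. Two technical propositions are proved separately. Appendix \ref{app:A} treats the contributions of single blocks, and Appendix \ref{app:B} contains the probabilistic estimate.

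\section{Definitions and basic properties}\label{sec:def}

We work over $\CC$ and use the alphabet $\Sigma=\mathbb Z/d$. A \emph{tuple} is a family of matrices $A=(A_x)_{x\in\Sigma}$. For a word $w=w_1\cdots w_j$ we write $A_w=A_{w_1}\cdots A_{w_j}$. We view tensors in $(\CC^d)^{\ot N}$ as functions on $\Sigma^N$. The rotation invariant functions form the space $\Cyc=\Cyc^N(\CC^d)$. Its dimension is
\[
n=\frac1N\sum_{j\mid N}\varphi(j)\,d^{N/j}.
\]

\begin{defn}
For a tuple $A$ of $D\times D$ matrices, let $T_N(A)\in\Cyc$ be the function $w\mapsto\tr A_w$. The image of $T_N$ is denoted by $\uMPS(D,d,N)$. Its \emph{expected dimension} is $\min\{e(D),n\}$, where $e(D)=(d-1)D^2+1$.
\end{defn}

The dimension of $\uMPS(D,d,N)$ is the maximal rank of the differential of $T_N$. It is nondecreasing in $D$. It is at most the expected dimension, because $T_N$ is invariant under simultaneous conjugation \cite[Proposition 2.10]{CMS}.

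\begin{remark}
The set $\uMPS(2,5,2)$ consists of the symmetric $5\times5$ matrices of rank at most $4$. It has dimension $14$, whereas the expected dimension is $15$.
\end{remark}

We will use two results from the literature.

\begin{theorem}[{\cite[Theorem 2.2]{KS}}]\label{thm:KS}
If $d\ge2$ and $D\le d^j$, then the words of length $2j$ in a generic tuple of $D\times D$ matrices span $\Mat_D$.
\end{theorem}

Generic matrices are invertible, so the same holds for every greater length.

\begin{theorem}[\cite{Rado,Lovasz}]\label{thm:Rado}
Let $Z_1,\dots,Z_M$ be subspaces of a complex vector space, and let $z_i\in Z_i$ be generic. Then the span of the $z_i$ has dimension
\[
\min_{I\subseteq\{1,\dots,M\}}\Big(\dim\sum_{i\in I}Z_i+M-|I|\Big).
\]
\end{theorem}

From now on $d\ge2$ and $N$ is sufficiently large. All asymptotic notation refers to $N\to\infty$ and is uniform in $d$ and $D$. We set
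\[
s=\lfloor N/1000\rfloor,\qquad \mu=N^{1010},\qquad b=\mu d^s,\qquad g=(d-1)b^2 .
\]
Thus $n=(1+o(1))d^N/N$, $b=d^{s+o(s)}$ and $g=d^{2s+o(s)}$.

Consider block matrices with blocks indexed by $0,1,\dots,k$, of sizes $b_0\in[b,2b)$ and $b_1=\dots=b_k=b$. Let $\cM_{ij}$ be the space of tuples supported in the block $(i,j)$. Fix $a_i\in\cM_{ii}$ and $B_{ij}\in\cM_{ij}$ for $i\ne j$. These data are generic unless stated otherwise.

Let $i_1,\dots,i_r$ be distinct, and let $X_1\in\cM_{i_1i_2},\dots,X_r\in\cM_{i_ri_1}$. We write $[X_1,\dots,X_r]\in\Cyc$ for the coefficient of $t_1\cdots t_r$ in $T_N(\sum_i a_i+\sum_jt_jX_j)$. Explicitly,
\begin{equation}\label{eq:bracket}
[X_1,\dots,X_r](w)=\sum\tr\big((a_{i_1})_{u_1}(X_1)_{x_1}\cdots(a_{i_r})_{u_r}(X_r)_{x_r}\big).
\end{equation}
The sum runs over the $N$ rotations of $w$ and over their factorizations $u_1x_1\cdots u_rx_r$ into letters $x_j$ and possibly empty words $u_j$. The notation $[X,Y]$ never denotes a commutator.

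\begin{defn}
We put
\[
\cT_i=[\cM_{ii}],\qquad \cT_{ij}=[\cM_{ij},B_{ji}]+[B_{ij},\cM_{ji}]=\cT_{ji},\qquad t_{ij}=[B_{ij},B_{j0},B_{0i}],
\]
where $t_{ij}$ is defined for $i,j\ge1$. The \emph{edge spaces} are $\cT^0_{ij}=\cT_{ij}$ and $\cT^1_{ij}=\cT_{ij}+\langle t_{ij},t_{ji}\rangle$, for $1\le i<j\le k$. For $\nu\in\{0,1\}$ we set
\[
Y(k)=\sum_{i\ge0}\cT_i+\sum_{i\ge1}\cT_{0i},\qquad L_\nu(k)=Y(k)+\sum_{1\le i<j\le k}\cT^\nu_{ij}.
\]
\end{defn}

Put $\bar r_\nu=2g-1+2\nu$ and $y(k)=e(b_0)+k\big(g+2(d-1)bb_0\big)$. Then
\begin{equation}\label{eq:count}
e(b_0+kb)=y(k)+2g\tbinom k2 .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\dim Y(k)\le y(k)$. Each edge space $\cT^\nu_{ij}$ has dimension at most $\bar r_\nu$ modulo $Y(k)$.
\end{lemma}
\begin{proof}
Invariance under conjugation gives $\dim\cT_i\le e(b_i)$. For a matrix $\xi$ in the block $(i,j)$ and $C\in\cM_{ji}$, it also gives
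\[
[a_i\xi-\xi a_j,C]=[\xi C]-[C\xi]\in\cT_i+\cT_j .
\]
The tuples $a_i\xi-\xi a_j$ form a space of dimension $b_ib_j$. Moreover, the map $(X,X')\mapsto[X,B_{ji}]+[B_{ij},X']$ kills $(B_{ij},-B_{ji})$. Hence $\cT_{ij}$ has dimension at most $2(d-1)b_ib_j-1$ modulo $\cT_i+\cT_j$. Both claims follow.
\end{proof}

The next proposition is proved in Appendix \ref{app:A}.

\begin{prop}\label{prop:vertex}
If $D\le2b$, then $\dim\uMPS(D,d,N)=e(D)$. If $k\le d^{N/2}$, then $\dim Y(k)=y(k)$.
\end{prop}

\section{Main results}\label{sec:main}

We first state the theorem and its consequences. The remaining subsections give the proof.

\subsection{The dimension}

\begin{theorem}\label{main}
There is an absolute constant $N_0$ such that for all $N\ge N_0$ and all $d,D\ge1$,
\[
\dim\overline{\uMPS(D,d,N)}=\min\{(d-1)D^2+1,\ \dim\Cyc^N(\CC^d)\}.
\]
\end{theorem}

The case $d=1$ is trivial. For $d\ge2$, let $\Dg=\lceil\sqrt{(n-1)/(d-1)}\,\rceil$ be the least $D$ with $e(D)\ge n$.

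\begin{cor}
Let $N\ge N_0$ and $d\ge2$.
\begin{enumerate}
\item The set $\uMPS(D,d,N)$ is dense in $\Cyc$ if and only if $D\ge\Dg$. Equivalently, the traces of the $n$ cyclic words of length $N$ in generic $D\times D$ matrices are algebraically independent if and only if $D\ge\Dg$.
\item We have $\uMPS(2\Dg,d,N)=\Cyc$.
\item A generic fiber of $T_N$ is a finite union of conjugacy classes if and only if $(d-1)D^2+1\le n$.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is immediate. For the second we use the doubling argument of \cite{BT}. The set $\uMPS(\Dg,d,N)$ contains a dense open set $O$. For every $T\in\Cyc$, the sets $O$ and $T-O$ meet. Hence $T=T_N(A)+T_N(A')=T_N(A\oplus A')$ with $A,A'$ of size $\Dg$.

For the third part, note that conjugacy classes have dimension at most $D^2-1$. This gives necessity. If $e(D)\le n$, then a generic fiber has pure dimension $D^2-1$, and each of its components contains an irreducible tuple. The class of such a tuple is closed and has dimension $D^2-1$, so it is the whole component.
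\end{proof}

\subsection{The degeneration}

\begin{prop}\label{prop:degen}
Let $D=b_0+kb$ and $M=\binom k2$. Then
\[
\dim\uMPS(D,d,N)\ge\min\{\dim L_0(k)+M,\ \dim L_1(k)\}.
\]
\end{prop}
\begin{proof}
Give the arrow $i\to j$ the weight $w_{ij}=2$ if $0\in\{i,j\}$, and $w_{ij}=3$ otherwise. Consider the differential of $T_N$ at $\sum a_i+\sum\varepsilon^{w_{ij}}B_{ij}$. We compute its leading terms in $\varepsilon$ by expanding the traces over closed walks on $\{0,\dots,k\}$.

A direction $X\in\cM_{ii}$ gives $[X]$. A direction $X\in\cM_{ij}$ gives $\varepsilon^{w_{ji}}[X,B_{ji}]$, because the arrow $j\to i$ is the unique lightest path from $j$ to $i$. Now let $i,j\ge1$, and take the direction $\varepsilon^3(B_{ij}-B_{ji})$. It multiplies each closed walk by the number of steps $i\to j$ minus the number of steps $j\to i$. A walk for which this difference is nonzero contains a simple cycle of length at least three through the edge $ij$. The lightest such walks are the two triangles through $0$. So the leading term is $\varepsilon^7(t_{ij}-t_{ji})$.

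By semicontinuity, $\dim\uMPS(D,d,N)$ is at least the dimension of the span of $L_0(k)$ and all the $t_{ij}-t_{ji}$. Rescaling $B_{ij}$, for $i,j\ge1$, rescales $t_{ij}$ and changes nothing else in this span. We may therefore replace each $t_{ij}-t_{ji}$ by a generic vector of $Z_{ij}=\langle t_{ij},t_{ji}\rangle$. Theorem \ref{thm:Rado}, applied modulo $L_0(k)$, gives the lower bound $M+\min_If(I)$, where $I$ runs over sets of pairs and
\[
f(I)=\dim\Big(L_0(k)+\sum_{\{i,j\}\in I}Z_{ij}\Big)-|I|.
\]
The function $f$ is submodular, so the union of all its minimizers is a minimizer. The data are generic, so $f$ is invariant under permutations of $1,\dots,k$. Hence this union is invariant too. It is therefore either empty or the set of all pairs.
\end{proof}

\subsection{Tangent spaces of Segre varieties}

The edge spaces are linear images of the following standard spaces. For a vector space $X$ and an additional vector $*$, put
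\[
E_0(X)=X\ot X,\qquad E_1(X)=(X\ot X)\oplus(X\ot *)\oplus(*\ot X).
\]
For $B,C\in X$, put
\[
T^0(B,C)=X\ot C+B\ot X,\qquad T^1(B,C)=T^0(B,C)+\langle B\ot *,\ *\ot C\rangle .
\]

\begin{defn}
A subspace $U\subseteq E_\nu(X)$ has \emph{transversal rank at most $r$} if $T^\nu(B,C)$ has dimension at most $r$ modulo $U$, for all $B,C\in X$.
\end{defn}

This is a closed condition on $U$, and it suffices to check it for generic $B,C$. It is inherited by $U\cap E_0(X)$, and by $U\cap E_\nu(X')$ for every subspace $X'\subseteq X$.

\begin{lemma}\label{lem:segre}
Let $\dim X=h$, and let $U\subseteq E_\nu(X)$ have transversal rank at most $r$.
\begin{enumerate}
\item The codimension of $U\cap E_0(X)$ in $E_0(X)$ is at most $\lfloor(r+1)^2/4\rfloor$.
\item If $r=2h-1+2\nu-\kappa$ with $0\le\kappa\le2h$, then $\dim U\ge\kappa h-\kappa^2/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we may assume $\nu=0$. Fix a basis of $X$. The diagonal tori of the two factors act on $E_\nu(X)$ with distinct weights, and they preserve the hypothesis. Passing to a limit, we may assume that $U$ is a coordinate subspace.

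The basis vectors of $X\ot X$ outside $U$ form a bipartite graph on $2h$ vertices, with $c$ components, say. A connected bipartite graph on $j+1$ vertices has at most $\lfloor(j+1)^2/4\rfloor$ edges, and this function of $j$ is superadditive. So our graph has at most $\lfloor(2h-c+1)^2/4\rfloor$ edges.

Take $B=C=(1,\dots,1)$. The dimension of $T^0(B,C)$ modulo $U$ is the rank of the incidence matrix of the graph, which is $2h-c$. This proves the first part.

Let $\epsilon$ be the number of summands among $X\ot*$ and $*\ot X$ that lie in $U$. Then $2h-c+2\nu-\epsilon\le r$, that is, $c-1+\epsilon\ge\kappa$. With $\phi(t)=th-t^2/4$, the bound on the number of edges gives $\dim U\ge\phi(c-1)+\epsilon h$. On $[0,2h]$ the function $\phi$ is increasing with slope at most $h$. Hence $\dim U\ge\phi(\kappa)$.
\end{proof}

For $i,j\ge1$ we identify all the $\cM_{ij}$ with one space $\cM$. The \emph{vertex datum} of $i$ is $\ba_i=(a_i,B_{i0},B_{0i})$. Define $\Phi_{ij}\colon E_1(\cM)\to\Cyc$ by
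\[
X\ot X'\mapsto[X,X'],\qquad X\ot*\mapsto[X,B_{j0},B_{0i}],\qquad *\ot X'\mapsto[X',B_{i0},B_{0j}],
\]
where $X\in\cM_{ij}$ and $X'\in\cM_{ji}$. This map depends only on $a_0,\ba_i,\ba_j$, and
\[
\cT^\nu_{ij}=\Phi_{ij}\big(T^\nu(B_{ij},B_{ji})\big).
\]

Call an integer $m$ \emph{critical} if $0.999n\le2g\binom m2\le1.001n$. Such an integer satisfies $m=d^{N/2-s+o(s)}$, so it is much larger than $g^2$. The following is our main estimate. It is proved in Appendix \ref{app:B}.

\begin{prop}\label{prop:span}
Let $m$ be critical. Let $U(a_0,\ba,\ba')\subseteq E_\nu(\cM)$ be a subspace of transversal rank at most $r$ that depends rationally on its arguments. Let $\Delta$ be the generic dimension of
\[
\sum_{1\le i<j\le m}\Phi_{ij}\big(U(a_0,\ba_i,\ba_j)\big).
\]
\begin{enumerate}
\item If $r\le1.8g$, then $\Delta\ge n-\binom m2r$.
\item If $r=\bar r_\nu-\kappa>1.8g$ with $\kappa\ge1$, then $\Delta\ge0.51\,\kappa n/g$.
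\end{enumerate}
\end{prop}

\subsection{Stationarity}

Let $r_\nu(m)$ be the dimension of $\cT^\nu_{12}$ modulo the sum of $Y(m)$ and all the other edge spaces of $L_\nu(m)$. It is nonincreasing in $m$ and lies in $[0,\bar r_\nu]$. Call $m$ \emph{stationary} for $\nu$ if $r_\nu(m)=r_\nu(m-1)$. Any $2g+2$ consecutive integers greater than $2$ include a stationary one.

\begin{lemma}\label{lem:stat}
Let $m$ be stationary for $\nu$, and put $r=r_\nu(m)$. Then there is a rational family $U$ of transversal rank at most $r$ such that, with $\Delta$ as in Proposition \ref{prop:span},
\[
\dim L_\nu(m)\ge\Delta+\tbinom m2r .
\]
\end{lemma}
\begin{proof}
Let $K_{ij}\subseteq T^\nu(B_{ij},B_{ji})$ consist of the vectors that $\Phi_{ij}$ maps into the sum of $Y(m)$ and the other edge spaces. It has codimension $r$. Deleting an index $l\ge3$ can only shrink $K_{12}$, and by stationarity its dimension stays the same. So $K_{12}$, as a rational function of the data, does not depend on any datum that involves such an $l$. By symmetry, there is a single rational map $K$ with
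\[
K_{ij}=K(a_0,\ba_i,\ba_j,B_{ij},B_{ji})\qquad\text{for all }i<j.
\]
Let $U(a_0,\ba,\ba')$ be the span of the spaces $K(a_0,\ba,\ba',B,C)$ over generic $B,C$. It is rational in its arguments and has transversal rank at most $r$.

Put $\cU=Y(m)+\sum\Phi_{ij}(K_{ij})$. Suppose that $\sum\Phi_{ij}(\theta_{ij})\in Y(m)$, with $\theta_{ij}\in T^\nu(B_{ij},B_{ji})$. Then every $\theta_{ij}$ lies in $K_{ij}$. It follows that the edge spaces are independent modulo $\cU$, each of dimension $r$. Thus $\dim L_\nu(m)=\dim\cU+\binom m2r$. It also follows that
\[
\Phi_{12}(K_{12})\subseteq Y(m)+\sum_{(i,j)\ne(1,2)}\Phi_{ij}(K_{ij}).
\]
The right-hand side does not depend on $B_{12},B_{21}$. Varying these two tuples shows that $\Phi_{12}(U(a_0,\ba_1,\ba_2))\subseteq\cU$. The same holds for every pair, so $\Delta\le\dim\cU$.
\end{proof}

\begin{prop}\label{prop:dich}
Let $m$ be critical and stationary for $\nu$. Then either $L_\nu(m)=\Cyc$, or
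\[
\dim L_\nu(k)=y(k)+\bar r_\nu\tbinom k2\qquad\text{for all }k\le m.
\]
\end{prop}
\begin{proof}
Put $r=r_\nu(m)$. If $r=\bar r_\nu$, the edge spaces are independent modulo $Y(k)$ and have dimension $\bar r_\nu$, for every $k\le m$. Proposition \ref{prop:vertex} then gives the second alternative. If $r\le1.8g$, Lemma \ref{lem:stat} and Proposition \ref{prop:span} give $\dim L_\nu(m)\ge n$.

In the remaining case, $r=\bar r_\nu-\kappa>1.8g$ with $\kappa\ge1$. We have $y(m)=O(mg)=o(n/g)$. So Proposition \ref{prop:span} and Lemmas \ref{lem:stat} and \ref{lem:upper} give
\[
0.51\,\kappa n/g\le\Delta\le y(m)+\kappa\tbinom m2\le(0.5005+o(1))\,\kappa n/g .
\]
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By monotonicity and Proposition \ref{prop:vertex}, we may assume $2b<D\le\Dg$. Write $D=b_0+kb$ with $b\le b_0<2b$, and put $M=\binom k2$. By Proposition \ref{prop:degen}, it suffices to prove
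\begin{equation}\label{eq:goal}
\dim L_0(k)\ge e(D)-M,\qquad\dim L_1(k)\ge\min\{e(D),n\}.
\end{equation}

First suppose that $2gM\le0.9995n$. For each $\nu$, choose a stationary $m$ with $0.9995n\le2g\binom m2\le0.9996n$. Then $m\ge k$, and Lemma \ref{lem:upper} gives $\dim L_\nu(m)<n$. Proposition \ref{prop:dich} and \eqref{eq:count} now imply \eqref{eq:goal}.

Next suppose that $2gM>0.9995n$. Since $D\le\Dg$, we have
\[
e(D)\le n+2(d-1)D=n+O(gk).
\]
Hence all integers within $2g+1$ of $k$ are critical, and $g^2k=o(M)$.

For $\nu=0$, take a stationary $m\in[k,k+2g+1]$. By Lemma \ref{lem:upper} and \eqref{eq:count},
\[
\dim L_0(m)\le e(D)-M+O(g^2k)<n .
\]
So Proposition \ref{prop:dich} gives $\dim L_0(k)=e(D)-M$.

For $\nu=1$, take a stationary $m\in[k-2g-1,k]$. Either $L_1(m)=\Cyc$, and then $L_1(k)=\Cyc$, or
\[
\dim L_1(k)\ge y(m)+(2g+1)\tbinom m2\ge e(D)+M-O(g^2k)\ge e(D).
\]
This proves \eqref{eq:goal}.
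\end{proof}

\begin{problem}
Does Theorem \ref{main} hold with $N_0=3$? When $e(D)<n$, is a generic tuple determined by its state up to conjugation and an $N$-th root of unity?
\end{problem}

\appendix

\section{Proof of Proposition \ref{prop:vertex}}\label{app:A}

Let $F_j$ be the vector space spanned by the words of length $j$. We extend tensors linearly to $F_N$. For $f\in F_j$, let $f(a)$ be its value at a tuple $a$, and let $\partial_Xf$ be its derivative at $a$ in the direction $X$.

A directed path labelled by a word $u\in\Sigma^j$ defines a tuple $a$ of size $j+1$. One entry of $a_v$, as a function of $v\in\Sigma^j$, is the indicator of $u$. We deduce:
\begin{itemize}
\item[(P)] For $j\le N$, the functions $v\mapsto(a_v)_{pq}$ span all functions on $\Sigma^j$, as $a$ runs over the tuples of a fixed size greater than $N$. In particular, no nonzero $f\in F_j$ vanishes on all these tuples.
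\end{itemize}

We consider two settings. In the first, $a$ is a generic tuple of size at most $2b$, and $\mathfrak A$ is the full matrix algebra. In the second, $a=a_i\oplus a_0$ and $\mathfrak A=\Mat_b\times\Mat_{b_0}$.

Put $L=9s$. In both settings, evaluation $F_j\to\mathfrak A$ is surjective for $j\ge L$. Indeed, Theorem \ref{thm:KS} gives surjectivity onto each block for $j\ge3s$. In the second setting, choose $0\ne f\in F_{3s}$ with $f(a_i)=0$, which is possible as $d^{3s}>b^2$. By (P) we have $f(a_0)\ne0$. Then $F_{3s}fF_{j-6s}$ maps onto $0\times\Mat_{b_0}$, and surjectivity follows.

Let $I\subseteq F_{2L+1}$ be the kernel of evaluation at $a$. The next lemma is an infinitesimal form of the fundamental theorem of \cite{Molnar}.

\begin{lemma}\label{lem:inf}
If $\partial_Xf=0$ for all $f\in I$, then $X=\xi a-a\xi+ca$ for a matrix $\xi$ and a central element $c\in\mathfrak A$.
\end{lemma}
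\begin{proof}
Let $j\in\{L,L+1\}$, and let $f\in F_j$ satisfy $f(a)=0$. Multiplying $f$ by an element of $F_{2L+1-j}$ with value $1$ shows that $\partial_Xf=0$. So for $j\in\{L,L+1,2L+1\}$ there is a linear map $\delta_j$ on $\mathfrak A$ with $\partial_Xf=\delta_j(f(a))$. The product rule gives, for $\alpha,\beta\in\mathfrak A$,
\[
\delta_{2L+1}(\alpha\beta)=\delta_L(\alpha)\beta+\alpha\delta_{L+1}(\beta)=\delta_{L+1}(\alpha)\beta+\alpha\delta_L(\beta).
\]
Hence $\delta_{L+1}-\delta_L$ is multiplication by a matrix $c$ that commutes with $\mathfrak A$. The commutant of $\mathfrak A$ is its center. Setting $\alpha=1$ and then $\beta=1$ shows that $c'=\delta_L(1)$ is central as well, and that $\delta_{2L+1}(\alpha)=\delta_L(\alpha)+(c+c')\alpha$.

It follows that $\alpha\mapsto\delta_L(\alpha)-c'\alpha$ is a derivation. Since $\mathfrak A$ is semisimple, it has the form $\alpha\mapsto\xi\alpha-\alpha\xi$. Finally, differentiating $xf$, where $f\in F_L$ has value $1$, gives $\delta_{L+1}(a_x)=X_x+a_xc'$. This is the claimed formula.
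\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
Let $a$ be generic of size $D\le2b$, and suppose that $[X]=0$. For $f\in I$ and $u\in\Sigma^{N-2L-1}$ we get $0=[X](fu)=\tr(\partial_Xf\cdot a_u)$. Hence $\partial_Xf=0$. By Lemma \ref{lem:inf}, $X=\xi a-a\xi+ca$, so $[X]=cNT_N(a)$ and $c=0$. The kernel of the differential thus has dimension $D^2-1$. This proves the first claim, and shows that $\dim Y(0)=y(0)$.

We prove the second claim by induction, adding the block $i$ to $S=Y(i-1)$. Note that $\dim S\le d^{0.6N}$, and that $S$ does not depend on $\ba_i$.

Choose a complement in $\cM_{ii}$ to the commutators $\xi a_i-a_i\xi$. In $\cM_{i0}\oplus\cM_{0i}$, choose a complement to the span of $(B_{i0},-B_{0i})$ and the commutators of $a_i\oplus a_0$ with off-diagonal matrices. The sum of the two complements has dimension $y(i)-y(i-1)$. For a nonzero element $(X,X',X'')$ of this sum, put
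\[
\tau=[X]+[X',B_{0i}]+[B_{i0},X''].
\]
We must show that, for generic $\ba_i$, no such $\tau$ lies in $S$.

We claim that there are $f\in F_{5L+2}$ and a matrix $R\ne0$ with
\begin{equation}\label{eq:extract}
\tau(fu)=\tr\big(R\,(a_i)_u\big)\qquad\text{for all }u\in\Sigma^{N-5L-2}.
\end{equation}

Suppose first that $(X',X'')\ne0$, and work with $a=a_i\oplus a_0$. Take $f=f_1f_0f_2$, where $f_1,f_2\in I$ and $f_0\in F_L$ has an arbitrary value $(0,Z)\in\mathfrak A$. Then $[X](fu)=0$, and \eqref{eq:extract} holds with
\[
R=(\partial_{X'}f_1)\,Z\,(\partial_{B_{0i}}f_2)+(\partial_{B_{i0}}f_1)\,Z\,(\partial_{X''}f_2).
\]
If $R=0$ for all choices, then $\partial_{X'}\ot\partial_{B_{0i}}+\partial_{B_{i0}}\ot\partial_{X''}=0$, where the derivatives are viewed as matrix valued linear maps on $I$. By Lemma \ref{lem:inf}, the maps $\partial_{B_{i0}}$ and $\partial_{B_{0i}}$ are nonzero. Hence $\partial_{X'}=\lambda\partial_{B_{i0}}$ and $\partial_{X''}=-\lambda\partial_{B_{0i}}$ for a scalar $\lambda$. By Lemma \ref{lem:inf} again, this contradicts the choice of the complement.

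Suppose now that $(X',X'')=0$, and work with $a=a_i$. If $\partial_Xf_1\ne0$ for some $f_1\in I$, let $f$ be the product of $f_1$ with an element of value $1$. Otherwise $\tau$ is a nonzero multiple of $T_N(a_i)$, and any $f$ of value $1$ works. This proves the claim.

Put $N'=N-7L-2$. Let $S'$ be the span of the functions on $\Sigma^{N'}$ obtained from elements of $S$ by fixing the first $6L+2$ and the last $L$ letters. Then $\dim S'\le d^{N-N'}\dim S<d^{N'}$.

Suppose that $\tau\in S$. In \eqref{eq:extract}, replace $u$ by $f'vf''$ with $f',f''\in F_L$. Since $R\ne0$, we find that every function $v\mapsto((a_i)_v)_{pq}$ lies in $S'$. If this happened for generic $\ba_i$, it would hold for all $a_i$. This contradicts (P).
\end{proof}

\section{Proof of Proposition \ref{prop:span}}\label{app:B}

We specialize the vertex data to random tuples for which $\Phi_{ij}$ is nearly an isometry and has a nearly isotropic image. Functions on words carry the inner product given by averaging. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $P_W$ for the orthogonal projection onto a subspace $W$. The projection $\Pi=P_{\Cyc}$ is the average over the $N$ rotations.

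\subsection{Random tuples}

A \emph{window} of a word is a subword of $s+1$ consecutive letters. Let $\omega(z)$, for $z\in\Sigma^{s+1}$, be independent Haar random elements of the group of monomial unitary $\mu\times\mu$ matrices. This group acts irreducibly, so a Haar element $W$ has $\EE\tr W=0$ and $\EE|\tr W|^2=1$. For $|u|\ge s$, let $\omega[u]$ be the product of $\omega(z)$ over the windows $z$ of $u$, from left to right.

Define a tuple $a=a(\omega)$ of size $b$, with $\mu\times\mu$ blocks indexed by $p,q\in\Sigma^s$. The block $(a_x)_{pq}$ is $\omega(px)$ if $px$ ends with $q$, and zero otherwise. Let
\[
\Gamma=\Big(\sum_xa_x\Big)^s=\big(\omega[pq]\big)_{p,q}.
\]
Up to reordering, $\sum_xa_x$ is the direct sum of the matrices $(\omega(yvx))_{y,x\in\Sigma}$ over $v\in\Sigma^{s-1}$. Each of these is almost surely invertible: multiplying its diagonal blocks by a phase makes its determinant a nonzero polynomial in that phase. So $\Gamma$ is almost surely invertible. If $u$ has length at least $s$ and starts with $p'\in\Sigma^s$, then
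\begin{equation}\label{eq:au}
(a_u)_{pq}=\Gamma_{pp'}\,\omega[u]\quad\text{if $u$ ends with $q$},\qquad(a_u)_{pq}=0\quad\text{otherwise}.
\end{equation}

Let $\zeta=e^{2\pi i/d}$. Define $B_{i0}$ and $B_{0i}$, supported on the first $\mu$ coordinates of block $0$, by
\[
\big((B_{i0})_y\big)_p=\zeta^{p_1}\omega(py),\qquad\big((B_{0i})_x\Gamma\big)_q=\zeta^{q_s}\omega(xq).
\]
Together with $a(\omega)$ they form a vertex datum $\ba(\omega)$.

Consider the functions $\beta\colon\Sigma^{2s+2}\to\Mat_\mu$ that have mean zero in the first variable, with $\|\beta\|^2=\avg_z\tr(\beta(z)\beta(z)^*)/\mu$. The mean zero condition is the gauge condition used for tangent vectors in \cite{HOV}. Let $X$ be the subspace of functions that do not depend on the last variable. It has dimension $g$. We identify $*$ with the unit vector $z\mapsto\zeta^{z_1+z_{2s+2}}\mathrm{Id}$, which is orthogonal to $X$, and we write $E_\nu=E_\nu(X)$.

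Let $\ba_i=\ba(\omega)$ and $\ba_j=\ba(\omega')$, with $\omega,\omega'$ independent, and let $a_0=0$. Embed the first factor $X$ into $\cM_{ij}$ by sending $\beta$ to the tuple $B$ with
\[
(B_x\Gamma')_{pq}=\omega(px)\,\beta(pxq).
\]
Embed the second factor into $\cM_{ji}$ in the same way, with $\omega$ and $\omega'$ exchanged. This gives an embedding $E_\nu\subseteq E_\nu(\cM)$. Transversal rank does not increase under restriction to $E_\nu$.

For $|l-N/2|\le4s$, define $\Psi_l\colon E_1\to(\CC^d)^{\ot N}$ by
\[
\Psi_l(\beta\ot\gamma)(uu')=\tr\big(\omega[u]\,\beta(z)\,\omega'[u']\,\gamma(z')\big),\qquad|u|=l .
\]
Here $z$ consists of the last $s+1$ letters of $u$ followed by the first $s+1$ letters of $u'$. The word $z'$ is defined likewise, with $u$ and $u'$ exchanged. We call the positions of $z$ and $z'$ the \emph{junctions}. Put $\Theta_l=\sqrt N\,\Pi\Psi_l$. The Cauchy--Schwarz inequality gives $\|\Psi_l\|\le\mu^2$, so $\|\Theta_l\|\le N^{O(1)}$ always.

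Fix $H\in\{1.02s,\,3.1s\}$, and put $\Theta=\sum_{|l-N/2|\le H}\Theta_l$. We compare $\Theta$ with $\Phi_{ij}$ by substituting \eqref{eq:au} into \eqref{eq:bracket}. Since $a_0=0$, only the empty word occurs at block $0$.

Let $\bar u$ and $\bar u'$ be the words read by $a_i$ and $a_j$ in a term of \eqref{eq:bracket}. Join to each of them the letter that follows it. In a bracket with three entries, join the letter of $B_{0i}$ or $B_{0j}$ to the word that follows it. Call the resulting words $u$ and $u'$. If $l=|u|$ satisfies $|l-N/2|\le H$, the term is exactly $\Psi_l$ evaluated at $uu'$.

In every other term, $\bar u$ or $\bar u'$ has length at least $\lambda=\lceil N/2+H-2\rceil$. Let $\Omega_i$ be the image under $\Pi$ of the span of the functions $w\mapsto((a_i)_{w_1\cdots w_\lambda})_{pq}\,f(w_{\lambda+1}\cdots w_N)$, with $f$ arbitrary. Its dimension is at most $b^2d^{N-\lambda}$. We obtain, for critical $m$,
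\begin{equation}\label{eq:Omega}
(\Phi_{ij}-\sqrt N\,\Theta)(E_1)\subseteq\Omega_i+\Omega_j,\qquad\dim\sum_{i=1}^m\Omega_i\le n\,d^{s-H+o(s)}.
\end{equation}

\subsection{Moment estimates}

\begin{lemma}\label{lem:mom}
Restrict the maps $\Theta_l$ to $E_\nu$. For $l,l'$ within $4s$ of $N/2$, the following hold.
\begin{enumerate}
\item $\EE\|\Theta_l^*\Theta_{l'}-\delta_{ll'}\mathrm{Id}\|\le d^{-s/3}$.
\item $\EE\,\Theta_l\Theta_{l'}^*=0$ for $l\ne l'$. All eigenvalues of $\EE\,\Theta_l\Theta_l^*$ on $\Cyc$ are $(1+o(1))g^2/n$.
\item For every fixed $\omega$, we have $\|\EE_{\omega'}\Theta_l\Theta_l^*\|\le N^{O(1)}d^{l-2s}g^2/n$. The same holds with $\omega,\omega'$ exchanged and $l$ replaced by $N-l$ in the bound.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part 1.} Let $P$ be the projection of $\CC^\mu\ot\CC^\mu$ onto $\sum e_i\ot e_i$. Every unitary $W$ satisfies $(W\ot\overline W)P=P=P(W\ot\overline W)$. For $\phi,\phi'\in\{\omega,\omega'\}$, put $P_{\phi\phi'}=P$ if they are the same family, and $P_{\phi\phi'}=0$ otherwise. Define
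\[
\eta=\max_{\phi,\phi'}\ \max_{p,q\in\Sigma^s}\Big\|\avg_{v\in\Sigma^{3s+1}}\phi[pvq]\ot\overline{\phi'[pvq]}-P_{\phi\phi'}\Big\| .
\]
We first show that $\EE\eta\le4\mu(Nd^{-s})^{1/2}$.

Write $v=v_1v_2v_3$ with $|v_2|=s+1$ and $|v_1|=|v_3|=s$. Then $\phi[pvq]=\phi[pv_1]\,\phi[v]\,\phi[v_3q]$. So for all $p,q$, the norm above is at most
\[
\avg_{v_1,v_3}\Big\|\avg_{v_2}\phi[v]\ot\overline{\phi'[v]}-P_{\phi\phi'}\Big\|_2 .
\]
With $\tilde v=v_1\tilde v_2v_3$, the square of the inner norm is
\[
\avg_{v_2,\tilde v_2}\tr(\phi[v]\phi[\tilde v]^*)\,\overline{\tr(\phi'[v]\phi'[\tilde v]^*)}-\tr P_{\phi\phi'}.
\]
If the window $v_2$ occurs only once in $v$ and not at all in $\tilde v$, then $\phi[v]\phi[\tilde v]^*$ is Haar distributed. The product of traces then has expectation $\tr P_{\phi\phi'}$. This condition fails for a fraction at most $Nd^{-s}$ of the choices of $v_1,v_2,\tilde v_2,v_3$, and the product of traces is bounded by $\mu^2$. The bound on $\EE\eta$ follows.

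We have $\Theta_l^*\Theta_{l'}=\sum_\rho\Psi_l^*\rho\Psi_{l'}$, where $\rho$ runs over the rotations. Each summand pairs two splittings $(A,A^c)$ and $(A',A'^c)$ of the ring into arcs of length at least $0.49N$. The arcs $A,A'$ carry $\omega$, and their complements carry $\omega'$. We write the product of the two traces as one trace on $\CC^\mu\ot\CC^\mu$.

Call an interval of $5s+1$ positions a \emph{stretch} if it avoids the junctions of both splittings. Averaging over its middle $3s+1$ letters replaces its factor in the trace by the appropriate $P_{\phi\phi'}$. Expanding the junction values in matrix units shows that the resulting error has operator norm at most $\mu^{O(1)}\eta$. There are three cases.

Suppose that $A=A'$. Take one stretch in each arc. The two projections $P$ absorb all remaining windows. What is left is the inner product on $E_\nu$.

If $A\ne A'$, then after exchanging the roles of $\omega$ and $\omega'$ if necessary, the last positions $e$ of $A$ and $e'$ of $A'$ differ.

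Suppose that their cyclic distance is at most $0.3N$, say with $e'$ after $e$. Both arcs contain the $\lfloor0.19N\rfloor$ positions ending at $e$. Take a stretch among these, before position $e-s$. Its projection $P$ absorbs all later windows up to position $e$, as they are common to the two traces. After this, the letter at position $e-s$ occurs only as the first variable of one junction function. That function has mean zero in this variable, so the main term vanishes.

Suppose that the distance exceeds $0.3N$. Then $A\cap A'^c$ contains an interval of length at least $0.28N$. A stretch inside it has $P_{\omega\omega'}=0$, so the main term vanishes again.

Thus $\|\Theta_l^*\Theta_{l'}-\delta_{ll'}\mathrm{Id}\|\le N^{O(1)}\eta$, and part 1 follows.

\emph{Parts 2 and 3.} Multiplying all $\omega(z)$ by a phase $t$ preserves their law and multiplies $\Psi_l$ by $t^{l-s}$. This proves the vanishing for $l\ne l'$.

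Call two words \emph{equivalent} if they have the same multiset of windows. Multiplying a single $\omega(z)$ by a phase shows that an expression linear in $\omega[u]$ and in $\overline{\omega[\tilde u]}$ has mean zero unless $u$ and $\tilde u$ are equivalent. A word of length between $s+1$ and $N$ is covered by at most $1000$ windows. So an equivalence class has at most $N^{1000}$ elements.

For distinct $u,\tilde u$ of the same length, $\omega[u]\omega[\tilde u]^*$ is a nontrivial group word of length at most $2N$. Reduce it, and follow a point through the underlying permutations, as in \cite{BS}. Until a point is visited twice, every step reveals a new value of a permutation. So the starting point is fixed with probability at most $(2N)^2/(\mu-2N)$. Hence
\begin{equation}\label{eq:free}
\sum_{\tilde u\ne u}\frac{|\EE\tr(\omega[u]\omega[\tilde u]^*)|}{\mu}\le\frac{N^{1003}}{\mu}=o(1).
\end{equation}

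An orthonormal basis of $X$ is given by the functions
\[
z\longmapsto\sqrt\mu\,d^s\,\zeta^{jz_1}\,\mathbf 1_{\{z_2\cdots z_{2s+1}=v\}}\,E,
\]
where $0\ne j\in\Sigma$, $v\in\Sigma^{2s}$, and $E$ is a matrix unit. We sum over this basis. In the orthonormal basis of $(\CC^d)^{\ot N}$ indexed by words, the $(uu',\tilde u\tilde u')$ entry of $\Psi_lP_{E_0}\Psi_l^*$ is
\[
\frac{g^2}{d^N}\cdot\chi\cdot\frac{\tr(\omega[u]\omega[\tilde u]^*)}{\mu}\cdot\frac{\tr(\omega'[u']\omega'[\tilde u']^*)}{\mu}.
\]
Here $\chi$ is deterministic, $|\chi|\le1$, and $\chi=1$ on the diagonal. Moreover, $\chi=0$ unless $u$ and $\tilde u$ agree in their first $s$ and last $s$ letters, and likewise for $u'$ and $\tilde u'$.

The norm of a Hermitian matrix is at most its largest absolute row sum. By \eqref{eq:free}, the expectation of the matrix above is within $o(g^2/d^N)$ of $(g^2/d^N)\mathrm{Id}$. If we average over $\omega'$ only, each row has at most $d^{l-2s}N^{1000}$ nonzero entries, each bounded by $g^2/d^N$. This proves parts 2 and 3 for $\nu=0$.

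The same computation for $X\ot*$ and $*\ot X$ gives entries bounded by $g/d^N$. Each row has at most $N^{2000}$ nonzero entries after taking the full expectation, and at most $d^lN^{1000}$ after averaging over $\omega'$. Since $g\ge d^{2s}$, these contributions fit within the stated bounds.
\end{proof}

\subsection{The dimension of a random span}

Put $\Theta'=\sum_{|l-N/2|\le0.98s}\Theta_l$. Let $J$ and $J'$ be the numbers of summands in $\Theta$ and $\Theta'$. Then $J'/J=0.98s/H+o(1)$.

\begin{lemma}\label{lem:second}
Let $m$ be critical. Let $\xi_1,\dots,\xi_m$ be independent and identically distributed, where $\xi_i$ consists of a family $\omega_i$ as above and further random data. Let $U_{ij}=U(\xi_i,\xi_j)\subseteq E_\nu$ be a measurable family of subspaces of constant dimension $h$. Let $\Theta_{ij}$ be the map $\Theta$ formed from $\omega_i,\omega_j$. Suppose that almost surely
\[
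\dim\sum_{i<j}\Theta_{ij}(U_{ij})\le\sigma n .
\]
\begin{enumerate}
\item We have $\sigma\ge(1-o(1))\sqrt{J'/J}\;h/g^2$.
\item If $\nu=0$, then $1-\sigma\le(1+o(1))(J/J')(1-h/g^2)+d^{-s/300}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\sigma\le1$. Put $t=\lfloor d^{s/100}\rfloor$ and $k=\lfloor m/2t\rfloor$. Then
\begin{equation}\label{eq:k}
k\ge d^{N/2-1.02s},\qquad k^2g^2\ge n .
\end{equation}
Choose $t$ disjoint groups of $2k$ consecutive indices. The \emph{edges} of a group are the $k^2$ pairs that join its first half to its second half.

Let $S_c$ be the sum of the spaces $\Theta_e(U_e)$ over the edges $e$ of the first $c$ groups. For some $c<t$ we have $\EE(\dim S_{c+1}-\dim S_c)\le\sigma n/t$. Fix values of the data in the first $c$ groups for which the conditional expectation satisfies this bound and $\dim S_c\le\sigma n$. Put $S=S_c$, and let $Z$ be its orthogonal complement in $\Cyc$. These spaces are now fixed. All expectations below refer to group $c+1$.

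Consider the block matrix indexed by the edges of this group,
\[
R=\big(P_{U_e}\Theta_e'^{\,*}P_Z\Theta_fP_{U_f}\big)_{e,f}.
\]
Its rank is at most $\dim S_{c+1}-\dim S_c$. Its expected trace is $k^2\alpha$, where, for a single edge,
\[
\alpha=\EE\tr\big(P_U\Theta'^*P_Z\Theta P_U\big).
\]

We bound $\EE\|R\|_2^2$ block by block. A diagonal block contributes at most $N^{O(1)}h$. For $e\ne f$, drop the factor $P_{U_e}$ and average first over the endpoints of $e$ that are not in $f$. We use $\Theta'\Theta'^*\le J'\sum_l\Theta_l\Theta_l^*$ and Lemma \ref{lem:mom}. A disjoint pair of edges contributes at most $N^{O(1)}hg^2/n$. A pair with a common endpoint contributes at most $N^{O(1)}hd^{N/2-1.02s}g^2/n$, and there are at most $2k^3$ such pairs. By \eqref{eq:k},
\[
\EE\|R\|_2^2\le N^{O(1)}k^4hg^2/n .
\]
Now $|\tr R|^2\le\operatorname{rank}(R)\,\|R\|_2^2$. By the Cauchy--Schwarz inequality, $k^4|\alpha|^2\le(\sigma n/t)\,\EE\|R\|_2^2$. Hence
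\begin{equation}\label{eq:alpha}
|\alpha|\le d^{-s/250}\sqrt{h\,\sigma g^2}.
\end{equation}

For part 1, write $\mathrm{Id}=P_Z+P_S$ on $\Cyc$. Parts 1 and 2 of Lemma \ref{lem:mom} give
\begin{align*}
(J'-o(1))h&\le|\EE\tr(P_U\Theta'^*\Theta P_U)|\\
&\le|\alpha|+\big(\EE\|P_S\Theta'\|_2^2\;\EE\|P_S\Theta\|_2^2\big)^{1/2}\\
&\le|\alpha|+(1+o(1))\sqrt{JJ'}\,\sigma g^2 .
\end{align*}
By \eqref{eq:alpha} we have $|\alpha|=o(h+\sigma g^2)$, and part 1 follows.

For part 2, put $z=\dim Z/n\ge1-\sigma$, and write $\mathrm{Id}=P_U+P_{U^\perp}$ on $E_0$. The same parts of Lemma \ref{lem:mom} give
\begin{align*}
(1-o(1))J'zg^2&\le\EE\tr(\Theta'^*P_Z\Theta)\\
&\le|\alpha|+\big(\EE\|\Theta'P_{U^\perp}\|_2^2\;\EE\|P_Z\Theta\|_2^2\big)^{1/2}\\
&\le|\alpha|+(1+o(1))\big(J'(g^2-h)\cdot Jzg^2\big)^{1/2}.
\end{align*}
If $z\le d^{-s/300}$ there is nothing to prove. Otherwise $|\alpha|=o(zg^2)$ by \eqref{eq:alpha}, and solving for $z$ gives part 2.
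\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
We distinguish three ranges of $r$.

\emph{Case 1: $r\le g/\mu^5$.} Let $l=\lfloor N/2\rfloor-1$ and $l'=N-2-l$. For a word $v\in\Sigma^{l-2s}$, build a labelled acyclic graph from three consecutive parts: a complete $d$-ary tree of depth $s$ directed towards its root, a path labelled $v$, and a complete $d$-ary tree of depth $s$ directed away from its root. Its longest paths have length $l$. There is one for each pair of a source and a sink, and their labels are the words $pvq$ with $p,q\in\Sigma^s$. The graph has at most $4d^s+N\le b$ vertices, so its adjacency matrices define a tuple of size $b$. Do the same for every $v'\in\Sigma^{l'-2s}$.

These tuples use fewer than $m$ indices. For the pair $(v,v')$, only words of lengths $l$ and $l'$ contribute to \eqref{eq:bracket}. Inserting matrix units yields the cyclic symmetrizations of all words $pvq\,x\,p'v'q'\,y$. So there are $M_1=d^{N-2-4s}$ pairs $(i,j)$ whose spaces $\Phi_{ij}(E_0(\cM))$ together span $\Cyc$. By semicontinuity this also holds for generic data.

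By Lemma \ref{lem:segre}, $U\cap E_0(\cM)$ has codimension at most $r^2$ in $E_0(\cM)$. Hence $n-\Delta\le M_1r^2$. Since $g^2\le\mu^4d^{4s+2}$, we have $\binom m2/M_1\ge0.49g/(N\mu^4)\ge r$. Thus $n-\Delta\le\binom m2r$.

For the other two cases we specialize to the random tuples. Fix a generic $a_0$, and let $\ba_i'$ be independent Gaussian vertex data. Put $\xi_i=(\omega_i,\ba'_i)$ and
\[
U^0_{ij}=\lim_{\varepsilon\to0}U\big(\varepsilon a_0,\ \ba(\omega_i)+\varepsilon\ba_i',\ \ba(\omega_j)+\varepsilon\ba'_j\big).
\]
Almost surely the rational map $U$ is defined at $\varepsilon=1$, hence for all but finitely many $\varepsilon$. So the limit exists in the Grassmannian. It is a measurable function of $\xi_i,\xi_j$ alone, and it has transversal rank at most $r$. By semicontinuity, $\dim\sum\Phi_{ij}(U^0_{ij})\le\Delta$ at the special data.

In view of \eqref{eq:Omega}, Lemma \ref{lem:second} applies to any measurable choice of subspaces $U_{ij}\subseteq U^0_{ij}\cap E_\nu$ of constant dimension, with
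\[
\sigma=\Delta/n+d^{s-H+o(s)}.
\]

\emph{Case 2: $g/\mu^5<r\le1.8g$.} Take $H=1.02s$, and put $x=r/2g\le0.9$. By Lemma \ref{lem:segre}, we can choose $U_{ij}\subseteq U^0_{ij}\cap E_0$ of codimension $\lfloor(r+1)^2/4\rfloor=(1+o(1))x^2g^2$ in $E_0$. Part 2 of Lemma \ref{lem:second} gives
\[
1-\Delta/n\le\big(\tfrac{1.02}{0.98}+o(1)\big)x^2+d^{-s/300}+d^{-0.02s+o(s)}\le0.95\,x .
\]
In the last step we used $x\ge\mu^{-5}/2$. Since $\binom m2r\ge0.999\,xn$, the first assertion of the proposition follows.

\emph{Case 3: $r=\bar r_\nu-\kappa>1.8g$ with $\kappa\ge1$.} Take $H=3.1s$. We have $\kappa\le0.2g+1$. So by Lemma \ref{lem:segre} we can choose $U_{ij}$ of dimension $h=\lceil0.94\,\kappa g\rceil$. Since $\sqrt{0.98/3.1}>0.56$, part 1 of Lemma \ref{lem:second} gives $\sigma\ge0.52\,\kappa/g$. The error term is $d^{-2.1s+o(s)}=o(1/g)$. Therefore $\Delta\ge0.51\,\kappa n/g$.
\end{proof}

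\begin{thebibliography}{99}

\bibitem{Ad} B. \AA dlandsvik. Varieties with an extremal number of degenerate higher secant varieties. \emph{J. Reine Angew. Math.} 392 (1988), 16--26.

\bibitem{AH} J. Alexander and A. Hirschowitz. Polynomial interpolation in several variables. \emph{J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem{BDG} A. Bernardi, C. De Lazzari and F. Gesmundo. Dimension of tensor network varieties. arXiv:2101.03148.

\bibitem{BG} A. Bernardi and F. Gesmundo. Triangular tensor networks, pencils of matrices and beyond. arXiv:2602.15114.

\bibitem{BT} G. Blekherman and Z. Teitler. On maximum, typical and generic ranks. \emph{Math. Ann.} 362 (2015), 1021--1031.

\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335.

\bibitem{BS} A. Broder and E. Shamir. On the second eigenvalue of random regular graphs. \emph{Proc. 28th FOCS} (1987), 286--294.

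\bibitem{CMS} A. Czapli\'nski, M. Micha\l{}ek and T. Seynnaeve. Uniform matrix product states from an algebraic geometer's point of view. arXiv:1904.07563.

\bibitem{DMS} C. De Lazzari, H. J. Motwani and T. Seynnaeve. The linear span of uniform matrix product states. \emph{SIGMA} 18 (2022), 099.

\bibitem{HOV} J. Haegeman, T. J. Osborne and F. Verstraete. Post-matrix product state methods: to tangent space and beyond. \emph{Phys. Rev. B} 88 (2013), 075133.

\bibitem{KS} I. Klep and \v S. \v Spenko. Sweeping words and the length of a generic vector subspace of $M_n(\mathbb F)$. arXiv:1506.03460.

\bibitem{LBP} L. Le Bruyn and C. Procesi. Semisimple representations of quivers. \emph{Trans. Amer. Math. Soc.} 317 (1990), 585--598.

\bibitem{Lovasz} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press (1977), 45--86.

\bibitem{Molnar} A. Moln\'ar, J. Garre-Rubio, D. P\'erez-Garc\'ia, N. Schuch and J. I. Cirac. Normal projected entangled pair states generating the same state. \emph{New J. Phys.} 20 (2018), 113017.

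\bibitem{PVWC} D. P\'erez-Garc\'ia, F. Verstraete, M. M. Wolf and J. I. Cirac. Matrix product state representations. \emph{Quantum Inf. Comput.} 7 (2007), 401--430.

\bibitem{Rado} R. Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13 (1942), 83--89.

\end{thebibliography}
\end{document}
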